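\documentclass[11pt]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\vol}{{\rm Vol}}
\newcommand{\rvol}{{\rm Vol}_{\mathbb{R}}}

\begin{document}
\title{A Euclidean proof of the optimal linear isoperimetric inequality
for minimal submanifolds in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma$ be a $k$-dimensional properly immersed minimal submanifold of
hyperbolic space, realized as the Poincar\'e ball. Min and Seo showed that the
Euclidean volume of $\Sigma$ is at most $1/k$ times that of its ideal boundary,
with equality only for a flat unit ball. We prove this by applying the Euclidean
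divergence theorem to the position vector. The proof needs no auxiliary function
and no computation with the hyperbolic distance. It also gives the exact deficit
in the inequality and the monotonicity of the Euclidean volume ratio.
\end{abstract}

\section{Introduction}

A smooth bounded domain $\Sigma\subset\mathbb{R}^k$ satisfies the classical
isoperimetric inequality
\[
k^k\omega_k\vol(\Sigma)^{k-1}\le\vol(\partial\Sigma)^k,
\]
where $\omega_k$ denotes the volume of the unit ball of $\mathbb{R}^k$. Its
extension to minimal submanifolds began in 1921 with the work of Carleman
\cite{Carleman} on minimal disks. Almgren \cite{Almgren} treated area-minimizing
submanifolds in 1986, and Brendle \cite{Brendle} later treated all minimal
submanifolds of codimension at most two. For compact $k$-dimensional minimal
submanifolds of hyperbolic space $\mathbb{H}^n$, the linear inequality
$(k-1)\vol(\Sigma)\le\vol(\partial\Sigma)$ goes back to Yau \cite{Yau} and to
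Choe and Gulliver \cite{CG}.

In 2012, Min and Seo \cite{MS} found a sharp inequality for complete minimal
submanifolds. Identify $\mathbb{H}^n$ with the unit ball
$B^n\subset\mathbb{R}^n$ carrying the metric
\[
ds^2_{\mathbb{H}}=\lambda^2\,ds^2_{\mathbb{R}},\qquad \lambda=\frac{2}{1-|x|^2},
\]
and write $\rvol$ for volume in the Euclidean metric $ds^2_{\mathbb{R}}$. Their
main result compares $\Sigma$ with its ideal boundary $\partial_\infty\Sigma$,
whose volume is discussed at the beginning of Section 2.

\begin{theorem*}[\cite{MS}]
Every $k$-dimensional complete proper minimal submanifold $\Sigma$ of the
Poincar\'e ball satisfies
\[
\rvol(\Sigma)\le\frac1k\,\rvol(\partial_\infty\Sigma).
\]
The two sides are finite and equal exactly when $\Sigma$ is a flat
$k$-dimensional unit ball centered at the origin.
\end{theorem*}

The proof in \cite{MS} starts from the formula of Choe and Gulliver for the
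Laplacian of the hyperbolic distance $\rho$. It then establishes a differential
inequality for the auxiliary function $(1+\cosh\rho)^{1-k}$, integrates it, and
converts the interior and boundary integrals to the Euclidean metric. Since
Euclidean volume is hyperbolic volume with a radial weight, it also falls within
the framework of Nguyen \cite{Nguyen}. There one first proves a monotonicity
formula with weight $\cosh\rho$ and then changes the weight by a comparison
lemma.

In Section 2, we work in the Euclidean metric from the start. Minimality in
$\mathbb{H}^n$ says that the Euclidean mean curvature vector $H$ is a positive
multiple of the normal part of the position vector $x$. Hence
$\langle x,H\rangle\ge0$, and for every compact domain $\Omega\subset\Sigma$
with outward unit conormal $\nu$,
\[
k\rvol(\Omega)\le\int_\Omega\big(k+\langle x,H\rangle\big)
=\int_{\partial\Omega}\langle x,\nu\rangle\le\rvol(\partial\Omega).
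\]
Letting $\Omega$ exhaust $\Sigma$ proves the inequality. The discarded term
$\langle x,H\rangle$ settles the case of equality (Theorem \ref{thm:linear}),
and its integral is the exact deficit (Remark \ref{rem:deficit}).

Both ingredients are classical. Integrating the divergence of $x$ is the usual
way to obtain $k\vol(\Sigma)=\vol(\partial\Sigma)$ for free boundary minimal
submanifolds of the Euclidean ball (see \cite{FS, Brendle12}). The conformal
change of mean curvature is a standard tool for submanifolds of $\mathbb{H}^n$
(see for instance \cite{GNT, Kokarev}). Moreover, the hyperbolic gradient of the
auxiliary function of \cite{MS} is a constant multiple of $\lambda^{-k}x$, so
the two proofs estimate the same flux. Our contribution is the observation that
in Euclidean terms this function, its differential inequality, and the
conversions between the two metrics are all unnecessary.

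In Section 3, we deduce from the same formula the monotonicity theorem and the
sharp lower volume bound of \cite{MS}.

\section{Linear isoperimetric inequality}

Throughout, $\Sigma$ is a connected $k$-manifold without boundary, $k\ge1$, and
$x:\Sigma\to B^n$ is a proper immersion that is minimal for the hyperbolic
metric. Connectedness matters only in the statements about equality. Unless we
say otherwise, all metric notions are Euclidean, and volumes are counted with
multiplicity. We split $x=x^\top+x^\perp$ into its tangential and normal parts.
We call $\Sigma$ a \emph{flat unit ball} if $x$ is a diffeomorphism onto
$P\cap B^n$ for some $k$-dimensional linear subspace $P$.

By properness the sets $\Sigma_R=\{|x|\le R\}$, $0<R<1$, are compact. By Sard's
theorem almost every $R$ is a regular value of $|x|$, and then
$\partial\Sigma_R$ is smooth. The volume of the ideal boundary can be understood
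in two ways, and we prove the theorem for both.
\begin{itemize}
\item[(a)] With no assumption at infinity,
$\rvol(\partial_\infty\Sigma)=\liminf_{R\to1}\rvol(\partial\Sigma_R)$, where $R$
runs over regular values. The proof in \cite{MS} obtains the boundary volume in
this way, by letting $R\to1$.
\item[(b)] If $\Sigma$ is the interior of a compact manifold with boundary to
which $x$ extends as a $C^1$ immersion, then $\rvol(\partial_\infty\Sigma)$ is
the ordinary volume of that boundary. For an embedded boundary, this is its
$(k-1)$-dimensional Hausdorff measure.
\end{itemize}
The two agree when $\overline\Sigma$ is a $C^1$ submanifold meeting
$\partial B^n$ orthogonally \cite[Lemma 4.1]{Bernstein}, but we do not need
this. We use only that there are compact domains
$\Omega_1\subset\Omega_2\subset\cdots$ with $C^1$ boundary such that
\begin{equation}\label{eq:exhaust}
\bigcup_j\Omega_j=\Sigma
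\qquad\text{and}\qquad
\rvol(\partial\Omega_j)\to\rvol(\partial_\infty\Sigma).
\end{equation}
In case (a) take $\Omega_j=\Sigma_{R_j}$ for suitable $R_j\uparrow1$. In case
(b) remove thinner and thinner collars of the boundary.

The following lemma is the only computation needed.

\begin{lem}\label{lem:laplacian}
On $\Sigma$ we have
\[
\triangle_\Sigma\frac{|x|^2}{2}=k+2k\,\frac{|x^\perp|^2}{1-|x|^2}.
\]
\end{lem}

\begin{proof}
Let $H=\triangle_\Sigma x$ be the Euclidean mean curvature vector. The
hyperbolic volume element is $\lambda^k\,dV_{\mathbb{R}}$, so the first
variation of hyperbolic volume along a compactly supported normal field $Y$ is
$\int_\Sigma\langle k\nabla\log\lambda-H,Y\rangle\,\lambda^k\,dV_{\mathbb{R}}$.
Thus minimality means that
\[
H=k(\nabla\log\lambda)^\perp=\frac{2k\,x^\perp}{1-|x|^2}.
\]
Substitute this in $\frac12\triangle_\Sigma|x|^2=k+\langle x,H\rangle$.
\end{proof}

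For the case of equality we need the familiar fact that a smooth cone is a plane
(compare \cite[Section 3]{Bernstein}). We include a proof that allows
self-intersections.

\begin{lem}\label{lem:cone}
If $x^\perp\equiv0$, then $\Sigma$ is a flat unit ball.
\end{lem}

\begin{proof}
The flow $\varphi_t$ of the tangent field $-x$ satisfies
$x\circ\varphi_t=e^{-t}x$, and by properness it exists for all $t\ge0$.
Differentiating this relation shows that the tangent planes at $p$ and at
$\varphi_t(p)$ are the same subspace of $\mathbb{R}^n$. As $t\to\infty$, the
points $\varphi_t(p)$ accumulate at a point of $x^{-1}(0)$. This set is compact
and discrete, hence finite. So the tangent plane takes only finitely many
values, and by connectedness it is a fixed subspace $P$. Then
$x=x^\top\in P$, and $x:\Sigma\to P\cap B^n$ is a proper local diffeomorphism.
It is therefore a covering of a ball, and hence a diffeomorphism.
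\end{proof}

We now prove the theorem of the introduction, with a remainder term.

\begin{thm}\label{thm:linear}
Every $k$-dimensional complete proper minimal submanifold $\Sigma$ of the
Poincar\'e ball satisfies
\begin{equation}\label{eq:main}
k\rvol(\Sigma)+2k\int_\Sigma\frac{|x^\perp|^2}{1-|x|^2}\,dV_{\mathbb{R}}
\le\rvol(\partial_\infty\Sigma).
\end{equation}
In particular $k\rvol(\Sigma)\le\rvol(\partial_\infty\Sigma)$, and these two
quantities are finite and equal if and only if $\Sigma$ is a flat unit ball.
\end{thm}

\begin{proof}
Let $\Omega\subset\Sigma$ be a compact domain with $C^1$ boundary and outward
unit conormal $\nu$. Lemma \ref{lem:laplacian} and the divergence theorem give
\begin{equation}\label{eq:flux}
k\rvol(\Omega)+2k\int_\Omega\frac{|x^\perp|^2}{1-|x|^2}\,dV_{\mathbb{R}}
=\int_{\partial\Omega}\langle x,\nu\rangle\,d\sigma_{\mathbb{R}}.
\end{equation}
The right side is at most $\rvol(\partial\Omega)$ because $|x|<1$. Taking
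$\Omega=\Omega_j$ as in \eqref{eq:exhaust} and letting $j\to\infty$, we obtain
\eqref{eq:main}.

If $k\rvol(\Sigma)=\rvol(\partial_\infty\Sigma)<\infty$, then \eqref{eq:main}
forces $x^\perp\equiv0$, and Lemma \ref{lem:cone} applies. Conversely, a flat
unit ball has volume $\omega_k$ and boundary volume $k\omega_k$.
\end{proof}

As observed in \cite{MS}, the classical inequality follows whenever the ideal
boundary is large enough.

\begin{cor}\label{cor:classical}
If $k\ge2$ and $k\omega_k\le\rvol(\partial_\infty\Sigma)<\infty$, then
\[
k^k\omega_k\rvol(\Sigma)^{k-1}\le\rvol(\partial_\infty\Sigma)^k,
\]
with equality precisely for flat unit balls.
\end{cor}

\begin{proof}
Multiply $\big(k\rvol(\Sigma)\big)^{k-1}\le\rvol(\partial_\infty\Sigma)^{k-1}$
by $k\omega_k\le\rvol(\partial_\infty\Sigma)$. Equality in the product forces
equality in the first factor.
\end{proof}

\begin{rem}\label{rem:deficit}
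With definition (a), the inequality \eqref{eq:main} is in fact an identity. To
see this, denote its left side by $I$, which we may assume finite, and put
$e(R)=\int_{\partial\Sigma_R}|x^\perp|^2\,d\sigma_{\mathbb{R}}$. Since
$\big|\nabla_\Sigma|x|\big|\le1$, the coarea formula gives
\[
\int_0^1\frac{e(R)}{1-R^2}\,dR
\le\int_\Sigma\frac{|x^\perp|^2}{1-|x|^2}\,dV_{\mathbb{R}}<\infty.
\]
Hence $e(R_j)\to0$ for some regular values $R_j\to1$. On $\partial\Sigma_R$ we
have $\langle x,\nu\rangle=|x^\top|\le1$, so
$R^2\le\langle x,\nu\rangle+|x^\perp|^2$ there. Integrating and using
\eqref{eq:flux}, we get $R_j^2\,\rvol(\partial\Sigma_{R_j})\le I+e(R_j)$.
Therefore $\rvol(\partial_\infty\Sigma)\le I$.
\end{rem}

\section{Monotonicity}

Anderson \cite{Anderson} proved a monotonicity formula for the hyperbolic volume
of minimal submanifolds of $\mathbb{H}^n$. Its counterpart for the Euclidean
volume, due to Min and Seo, also follows from \eqref{eq:flux}. We keep the
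assumptions of Section 2 and write $V(R)=\rvol(\Sigma_R)$.

\begin{thm}[\cite{MS}]\label{thm:monotonicity}
The ratio $V(R)/R^k$ is nondecreasing on $(0,1)$.
\end{thm}

\begin{proof}
For a regular value $R$, the identity \eqref{eq:flux} and the coarea formula
yield
\begin{equation}\label{eq:ode}
kV(R)+2k\int_{\Sigma_R}\frac{|x^\perp|^2}{1-|x|^2}\,dV_{\mathbb{R}}
\le R\,\rvol(\partial\Sigma_R)\le R\,V'(R).
\end{equation}
Let $a<b$. We may assume $V(a)>0$. Since $\log V$ is nondecreasing,
\[
\log\frac{V(b)}{V(a)}\ge\int_a^b\frac{V'(R)}{V(R)}\,dR\ge k\log\frac ba.
\qedhere
\]
\end{proof}

\begin{cor}[\cite{MS}]\label{cor:origin}
If $\Sigma$ passes through the origin, then $\rvol(\Sigma)\ge\omega_k$, with
equality precisely for flat unit balls.
\end{cor}

\begin{proof}
The ratio $V(R)/R^k$ has limit at least $\omega_k$ as $R\to0$, and it tends to
$\rvol(\Sigma)$ as $R\to1$. This gives the inequality. If equality holds, then
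$V(R)=\omega_kR^k$ for all $R$. So \eqref{eq:ode} forces $x^\perp\equiv0$, and
Lemma \ref{lem:cone} applies.
\end{proof}

By Theorem \ref{thm:linear}, such a submanifold has
$\rvol(\partial_\infty\Sigma)\ge k\omega_k$. It therefore satisfies the
classical inequality of Corollary \ref{cor:classical}.

\begin{rem}
Theorem \ref{thm:linear} needs a convention such as (a) or (b), because the
Hausdorff measure of the bare set $\overline\Sigma\cap\partial B^n$ does not
count sheets that share a boundary. Let $C\subset B^3$ be a spherical catenoid
\cite{Mori}, moved by an isometry so that it contains the origin. It is a proper
minimal annulus whose ideal boundary consists of two circles, of Euclidean radii
$s_1,s_2\le1$. The $m$-fold cyclic cover of $C$ is connected and has area at
least $m\pi$ by Corollary \ref{cor:origin}, while its limit set is still the two
circles.

The problem remains if areas, too, are measured as sets and $\Sigma$ is allowed
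to be disconnected. The totally geodesic planes $D_1,D_2$ spanning the two
circles are spherical caps or flat disks, with
\[
\rvol(D_i)=\frac{2\pi s_i^2}{1+s_i}
=\pi s_i-\pi\,\frac{s_i(1-s_i)}{1+s_i}\ge\pi s_i-\frac\pi4 .
\]
So $C\cup D_1\cup D_2$ has area at least $\pi(s_1+s_2)+\pi/2$, which is more
than half the length of its limit set.
\end{rem}

\end{document}
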